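\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\begin{document}

\title{On the number of additive actions on complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
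An additive action on an $n$-dimensional variety is an effective action of $\Ga^n$ with an open orbit. A complete toric surface is known to carry at most two of them. We prove that on an arbitrary complete threefold, toric or not, their number is either infinite or one of $0,1,\dots,8,12,14,16$, and that all these values occur. For toric varieties of any fixed dimension the finite values are bounded. For arbitrary projective varieties of any fixed dimension $n\ge12$, every positive integer occurs.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero. Varieties are irreducible, but they need not be normal, even when they are toric. An \emph{additive action} on a variety $X$ of dimension $n$ is an effective regular action of the vector group $\Ga^n$ that has an open orbit. Two additive actions are \emph{isomorphic} if their images are conjugate in $\Aut(X)$. We write $a(X)$ for the number of isomorphism classes.

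Hassett and Tschinkel~\cite{HT} described additive actions on projective spaces by local algebras. In particular, $a(\PP^2)=2$, $a(\PP^3)=4$, and $a(\PP^n)=\infty$ for $n\ge6$. Arzhantsev and Romaskevich~\cite{AR} found all complete normal toric varieties with $a(X)>0$. Dzhunusov~\cite[Theorem~3]{Dz} proved that $a(X)\le2$ for complete normal toric surfaces, and later characterized complete normal toric varieties with $a(X)=1$, see~\cite{Dz2}. Non-toric surfaces with $a(X)=\infty$ were found by Mondal~\cite{Mo} and Perepechko~\cite{Pe}. In dimension three there are results on particular classes, such as Fano threefolds~\cite{HM} and toric hypersurfaces~\cite{Sh}. We refer to~\cite{AZ} for a survey.

This paper asks what becomes of the bound $a(X)\le 2$ when $X$ is neither toric nor a surface. Theorem~\ref{main} gives the full answer in dimension three: for complete threefolds the possible values of $a(X)$ are exactly
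$$0,\ 1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 12,\ 14,\ 16,\ \infty .$$
The values $12$, $14$, $16$ force $X$ to be toric, and we list the cases in which they occur. Theorem~\ref{toric} shows that a complete toric variety of dimension $n$ has either infinitely many additive actions or at most $C(n)$. Theorem~\ref{all} shows that here the toric hypothesis cannot be dropped: in each dimension $n\ge12$, every positive integer equals $a(X)$ for some projective variety $X$. These varieties have one non-normal point. We do not decide whether a bound exists for $4\le n\le11$, or for normal varieties of dimension at least four.

In Section~\ref{groups} we pass from varieties to groups acting on affine space. Section~\ref{lifting} explains how additive actions lift along one coordinate, and Section~\ref{three} counts them for groups acting on $\A^3$. The three theorems are stated and proved in Section~\ref{results}. Section~\ref{examples} contains examples and open questions.

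\section{Automorphism groups and additive subgroups}\label{groups}

\begin{definition}
Let a linear algebraic group $\Gamma$ act effectively on $\A^n$. A subgroup $A\cong\Ga^n$ of $\Gamma$ is \emph{additive} if it is transitive. Coordinates in which $A$ is the group of translations are \emph{adapted} to $A$. The number of conjugacy classes of additive subgroups of $\Gamma$ is denoted by $a(\Gamma)$.
\end{definition}

Orbits of unipotent groups on affine varieties are closed, so it suffices that $A$ has an open orbit. An additive subgroup is its own centralizer, and its image under an equivariant surjection $\A^n\to\A^k$ is additive. We have $a(\Gamma)\le a(\Gamma^0)$, and the two numbers are finite simultaneously.

\begin{lemma}\label{reduction}
Let $X$ be a complete variety, $O\cong\A^n$ the open orbit of an additive action, and $\Gamma(X)$ the stabilizer of $O$ in $\Aut(X)$. Then $\Gamma(X)$ is a linear algebraic group and $a(X)=a(\Gamma(X))$.
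\end{lemma}

\begin{proof}
Let $V_m\subset\K[O]$ consist of the functions with poles of order at most $m$ along every boundary divisor of the normalization of $X$. This space is finite-dimensional and $\Gamma(X)$-stable, and it generates $\K[O]$ for large $m$. So $\Gamma(X)$ lies in the linear algebraic group of all automorphisms of $O$ preserving $V_m$.

For an irreducible subvariety $Z$ of this group, take the closure in $Z\times X\times X$ of the graph of $Z\times O\to O$. Over a dense open subset $Z_0\subset Z$ its fibers are the closures of the graphs of the individual elements. After shrinking $Z_0$, either both projections to $Z_0\times X$ are isomorphisms, or no element of $Z_0$ extends to an automorphism of $X$, see~\cite[8.10.5, 9.6.1]{EGA}. By Noetherian induction $\Gamma(X)$ is a constructible subgroup, hence closed. Taking its components for $Z$, we see that it acts regularly on $X$.

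The group $\Aut^0(X)$ is algebraic~\cite{MO}, so its maximal unipotent subgroups are conjugate. If such a subgroup contains an additive action, then its open orbit is affine and therefore coincides with the open orbit of that action. Thus every additive action is isomorphic to one with open orbit $O$. An isomorphism between two such actions preserves $O$.
\end{proof}

The next lemma gives a triangular form; compare~\cite{APS} for the toric case.

\begin{lemma}\label{blocks}
Let a connected linear algebraic group $G$ with Levi subgroup $L$ act effectively on $\A^n$ and contain an additive subgroup. There are coordinates, divided into blocks $z_1,\dots,z_m$, in which every $g\in G$ acts by
$$z_i\mapsto\rho_i(g)z_i+f_{i,g}(z_1,\dots,z_{i-1}).$$
Here the representations $\rho_i$ are irreducible, $f_{i,g}=0$ for $g\in L$, and $G$ contains all translations of the last block.
\end{lemma}

\begin{proof}
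Let $R$ be the unipotent radical, $G_o$ the stabilizer of a point, and $A$ an additive subgroup. The variety $G/RG_o$ is an $A$-orbit. So it is affine and has no non-constant $A$-invariant functions. Since $G/R$ is reductive, the constants have a $G$-stable complement in $\K[G/RG_o]$. This complement has no non-zero $A$-invariants, so it is zero. Hence $R$ is transitive on $\A^n$.

Take an irreducible $L$-submodule $V$ of the center of $R$. It is normal in $G$ and acts freely. The quotient $G/VG_o$ is an $R$-orbit, hence an affine space, and the $V$-torsor $\A^n\to G/VG_o$ is trivial. Since $L$ is reductive, the torsor has an $L$-equivariant section. This gives the last block, and we apply induction to the quotient.
\end{proof}

The following fact is the classical vanishing of the first prolongation of the orthogonal Lie algebra.

\begin{lemma}\label{orth}
An additive subgroup of $\K^n\rtimes\SO_n$ is the group of translations.
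\end{lemma}

\begin{proof}
Its Lie algebra is $\{v+\lambda(v):v\in\K^n\}$ with $\lambda(v)$ skew-symmetric. Commutativity gives $\lambda(u)v=\lambda(v)u$. The form $(\lambda(u)v,w)$ is symmetric in $u,v$ and skew-symmetric in $v,w$, so it vanishes.
\end{proof}

We will use the following observation several times.
\begin{itemize}
\item[$(*)$] If a normal subgroup $S$ of a connected group $\widehat S$ has finitely many orbits in an $\widehat S$-orbit, then it is transitive there.
\end{itemize}
Indeed, these $S$-orbits have equal dimension, and the $\widehat S$-orbit is irreducible.

\begin{lemma}\label{orbits}
Let $S$ be a connected solvable group of affine transformations of $\K^m$ with finitely many orbits. Suppose that $S$ has rank at most $r$ and unipotent radical $\exp(\K\eta)$, where $\eta$ may be zero. Call the list of sizes of the Jordan blocks of the linear part of $\eta$ the \emph{type}. Then $m\le r+1$, and the following hold.
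\begin{enumerate}
\item Let $S$ be linear. If $\eta=0$, then $m\le r$ and there are $2^m$ orbits. For the types $(2)$, $(3)$, $(2,1)$, $(3,1)$ there are $3$, $5$, $6$, $10$ orbits respectively. The type $(4)$ is impossible.
\item If $r\le1$, there are at most $3$ orbits, with equality only for the type $(2)$. If $r\le2$, there are at most $6$, with equality only for the type $(2,1)$. If $m\le2$, there are at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an open orbit, so $m\le\dim S$.

(1) Choose a Jordan basis consisting of weight vectors. Let $\widehat S$ be generated by $\exp(\K\eta)$ and the torus of all diagonal matrices normalizing $\K\eta$. By $(*)$, the groups $S$ and $\widehat S$ have the same orbits. For a single block of size $k\ge 2$, the group $\widehat S$ acts as the triangular matrices act on binary forms of degree $k-1$. For $k=2$ the orbits are those of $0,x,y$. For $k=3$ they are those of $0,x^2,xy,y^2,x^2+y^2$. For $k=4$ there is no open orbit. An additional block of size one doubles the number of orbits.

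(2) If the vector field $\eta$ has a zero, then $S$ has a fixed point and (1) applies. Otherwise there is an affine function $\varphi$ with $\eta\varphi=1$, and we may take it to be a weight vector. Then the $S$-orbits correspond to the torus orbits in $\{\varphi=0\}$. Their number is $2^{m-1}\le2^r$.
\end{proof}

\section{Lifting additive subgroups}\label{lifting}

Let $G$ be as in Lemma~\ref{blocks}, and suppose that the last block is one coordinate $z$, with character $\rho$. Let $G'$ be the image of $G$ in $\Aut(\A^{n-1})$. Put
$$W=\{f\in\K[\A^{n-1}]: f\pa_z\in\Lie G\},\qquad Q=\K[\A^{n-1}]/W.$$
The space $W$ is finite-dimensional, $G'$-stable, and contains $1$. For an additive subgroup $A'\subset G'$, let $\widehat H(A')=Q^{A'}$. Let $H(A')$ be the quotient of $\widehat H(A')$ by the classes of the coordinates adapted to $A'$. We say that $A'$ \emph{lifts} if it is the image of an additive subgroup of $G$.

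\begin{proposition}\label{lift}
Suppose that $A'$ lifts, and let $S\subset G$ be the preimage of its normalizer. The conjugacy classes of additive subgroups of $G$ with image conjugate to $A'$ correspond bijectively to the orbits of an affine action of $S$ on $H(A')$. This action has linear part $F\mapsto\rho(g)F\circ g^{-1}$ and factors through the image of $S$ in $\GL(\Lie A')\times\K^*$.

If $G$ contains the scalings of $z$, then every $A'$ lifts and the action is linear.
\end{proposition}

\begin{proof}
An additive subgroup commutes with the translations of $z$, so it contains them. Closed polynomial $1$-forms are exact. Hence an additive subgroup over $A'$ has the form $A_F$, where
$$\Lie A_F=\K\pa_z+\{\xi+(\xi F)\pa_z:\xi\in\Lie A'\},\qquad F\in\K[\A^{n-1}].$$
In other words, $z-F$ is an adapted coordinate. The polynomial $F$ is unique up to affine functions of the coordinates adapted to $A'$.

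Fix $A_{F_0}\subset G$. Then $A_F\subset G$ if and only if the class of $F-F_0$ lies in $Q^{A'}$. Conjugation by $\exp(f\pa_z)$ adds $f$ to $F$. This gives the bijection and the linear part. The kernel of $S\to\GL(\Lie A')\times\K^*$ is $A_{F_0}\exp(W\pa_z)$, and it acts trivially.

If $G$ contains the scalings of $z$, their weight decomposition of $\Lie G$ gives $G=G'\ltimes(\K^*\ltimes W)$, where $G'$ fixes $z$. We can then take $F_0=0$.
\end{proof}

For the plane we need a normal form that appears, for the surfaces considered there, in~\cite{Dz} and~\cite{Mo}.

\begin{lemma}\label{plane}
Let $G'=T'\ltimes U'$ be a connected solvable group that acts effectively on $\A^2$ and contains an additive subgroup. In suitable coordinates the torus $T'$ is diagonal and
$$\Lie U'=\langle\pa_x,\ \pa_y,\ x\pa_y,\ \dots,\ x^d\pa_y\rangle .$$
If $d=0$, the additive subgroup is unique. If $d\ge1$, every additive subgroup is $U'$-conjugate to exactly one of the groups $A_t$, $t\in\K$, given by
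$$\Lie A_t=\langle\xi_t,\pa_y\rangle,\qquad \xi_t=\pa_x+tx^d\pa_y .$$
The torus acts on $t$ by the weight of $x^{d+1}\pa_y$. The normalizer of $A_t$ in $U'$ is $A_t\exp(\K\eta)$, where $\eta=x\pa_y$.
\end{lemma}

\begin{proof}
In the coordinates of Lemma~\ref{blocks}, $\Lie U'$ contains a weight vector $\pa_x+p(x)\pa_y$. Replacing $y$ by the weight vector $y-\int_0^xp$, we get $\pa_x\in\Lie U'$. The polynomials $f(x)$ with $f\pa_y\in\Lie U'$ form a space stable under differentiation, which gives $\Lie U'$. An additive subgroup has Lie algebra $\langle\pa_x+f\pa_y,\pa_y\rangle$ with $\deg f\le d$. Conjugation by $U'$ preserves the coefficient of $x^d$ in $f$ and changes the other coefficients arbitrarily. The last two statements follow by direct computation.
\end{proof}

A non-solvable connected group containing an additive subgroup of the plane lies between $\K^2\rtimes\SL_2$ and $\K^2\rtimes\GL_2$. Lemma~\ref{plane}, applied to its Borel subgroup, shows that it has two classes: the normal subgroup $A_0$ and the class of $A_1$. So we recover the bound of~\cite{Dz} in the following form.

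\begin{corollary}
For a complete surface $X$ we have $a(X)\in\{0,1,2,\infty\}$. If $X$ is toric, then $a(X)\le2$.
\end{corollary}

\section{Groups acting on the three-dimensional affine space}\label{three}

In this section $G$ is a connected linear algebraic group that acts effectively on $\A^3$ and contains an additive subgroup.

Suppose first that the last block is one coordinate $z$, and that $G'$ contains the group $U'$ of Lemma~\ref{plane} with $d\ge1$. Write $H_t=H(A_t)$ and
$$\widehat H_t=\widehat H(A_t)=\{F\in Q:\xi_tF=\pa_yF=0\}.$$
The coordinates $x$ and $y_t=y-tx^{d+1}/(d+1)$ are adapted to $A_t$.

\begin{lemma}\label{Ht}
\begin{enumerate}
\item $\dim\widehat H_t=1+\dim W/(\xi_tW+\pa_yW)\ge2$.
\item If $H_t\ne\widehat H_t$, then $\dim\widehat H_t=2$, and so $\dim H_t\le1$.
\item If the kernel of $\eta$ on $\widehat H_t$ is one-dimensional for one value of $t$, then it is so for all $t$.
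\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_0$ be the image of $\K[x]$ in $Q$. On $Q_0$ the operator $\xi_t$ is surjective and has a one-dimensional kernel. So for a $\xi_t$-stable subspace $Q_1\supset Q_0$ we have
\begin{equation}\label{ker}
\dim\ker(\xi_t|_{Q_1})=1+\dim\ker(\xi_t|_{Q_1/Q_0}).
\end{equation}

For (1), take $Q_1=\ker\pa_y$. The map $\pa_y$ identifies $Q_1/Q_0$ with the non-zero finite-dimensional space $W/\pa_yW$, on which $\xi_t$ is nilpotent.

For (3), take $Q_1=\ker\pa_y\cap\ker\eta$, which is stable because $[\xi_t,\eta]=\pa_y$. Since $\xi_t$ is locally nilpotent, the number~\eqref{ker} equals $1$ exactly when $Q_1=Q_0$. This does not depend on $t$.

For (2), we use Macaulay duality, as in~\cite{HT}. Let $I$ be the annihilator of $W$ in $\K[\xi_t,\pa_y]$, and let $\mathfrak m=(\xi_t,\pa_y)$. Then $\widehat H_t$ is dual to $I/\mathfrak mI$. If $W$ does not contain both $x$ and $y_t$, then $I\not\subset\mathfrak m^2$. In this case $I$ is generated by two elements locally at $\mathfrak m$.
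\end{proof}

\begin{proposition}\label{small}
If $G$ is solvable of rank at most two and $a(G)<\infty$, then $a(G)\le8$.
\end{proposition}

\begin{proof}
Let $T$ be the diagonal maximal torus of $G$. If $d=0$, we count $T$-orbits in one affine space, so $a(G)\le4$. Let $d\ge1$. The group acting on $H_t$ is generated by $\exp(\K\eta)$ and the stabilizer of $t$ in $T$. We apply Lemma~\ref{orbits} to its identity component.

\emph{Case 1: $T$ acts non-trivially on $t$.} The group $G'$ has two classes, those of $A_0$ and $A_1$. There are at most $6$ classes over $A_0$ and at most $3$ over $A_1$. If both bounds are attained, then $\eta$ has type $(2,1)$ on $H_0$ and type $(2)$ on $H_1$. By Lemma~\ref{Ht}(2), these spaces equal $\widehat H_0$ and $\widehat H_1$. This contradicts Lemma~\ref{Ht}(3).

\emph{Case 2: $T$ acts trivially on $t$.} The groups $A_t$ are pairwise non-conjugate, so only finitely many of them lift. Hence $T$ does not contain the scalings of $z$. Its image in $G'$ has dimension at most one, so $\dim T\le1$. It remains to show that only one $A_t$ lifts, for then $a(G)\le3$.

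Let $W_0=(\Lie U')W$, a proper subspace of $W$. If $A_t$ lifts, then $\dim H_t\le2$. By Lemma~\ref{Ht}, $\xi_tW+\pa_yW$ is then a hyperplane in $W$, so it equals $W_0$. By semicontinuity the equality $\xi_tW+\pa_yW=W_0$ holds for all but finitely many $t$.

Lift $\pa_x$, $x^d\pa_y$ and $\pa_y$ to the Lie algebra of the unipotent radical of $G$. The bracket of the resulting lifts of $\xi_t$ and $\pa_y$ is $(c_0+tc_1)\pa_z$ with $c_0,c_1\in W$. The lifts may be changed by elements of $W\pa_z$. So $A_t$ lifts if and only if $c_0+tc_1\in\xi_tW+\pa_yW$. If this holds for two values of $t$, then $c_0,c_1\in W_0$. Then almost all $A_t$ lift, a contradiction.
\end{proof}

Now let $G$ be solvable of rank three. Then $\Lie G$ is spanned by monomial vector fields, and $G$ is determined by $d$ and the monomial space $W$. Let $n_j$ be the number of monomials $x^iy^j$ in $W$, and let $n_0,\dots,n_{s-1}$ be the non-zero ones among these numbers. We call $(d;n_0,\dots,n_{s-1})$ the \emph{symbol} of $G$. Stability under $x^d\pa_y$ means that $n_{j-1}\ge n_j+d$ for $0<j<s$.

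\begin{proposition}\label{big}
Let $G$ be solvable of rank three. Then $8<a(G)<\infty$ exactly in the following cases.
$$
\begin{array}{c|l|l}
a(G)&\text{symbol}&\text{conditions}\\ \hline
12&(d;m,1)&d\ge1,\ m\ge d+3,\ m\ne2d+2\\
12&(1;m+1,m)&m\ge4\\
14&(d;d+2,2)&d\ge3\\
16&(1;m,2,1)&m\ge6\\
16&(1;m+2,m+1,m)&m=2\text{ or }m\ge5
\end{array}
$$
Moreover, the symbol $(d;d+1,1)$ gives $a(G)=2$, $7$, $8$ for $d=0$, $d=1$, $d\ge2$ respectively.
\end{proposition}

\begin{proof}
All additive subgroups of $G'$ lift, and the actions in Proposition~\ref{lift} are linear.

If $d=0$, then $H(A')$ has as a basis the minimal monomials outside $W$ of degree at least two. Only the torus acts, so a finite $a(G)$ is at most $8$. For $(0;1,1)$ the basis is $y^2$, and $a(G)=2$. If $d\ge1$ and $s=1$, then $y_t\notin W$. So $\dim H_t\le1$ and $a(G)\le4$. From now on $d\ge1$ and $s\ge2$, and $a(G)$ is the total number of orbits in $H_0$ and $H_1$.

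\smallskip
\emph{The space $H_0$.} It has the basis $g_j=x^{n_j}y^j$, $0\le j\le s$. We have $\eta g_j=jg_{j-1}$ if $n_{j-1}=n_j+1$, and $\eta g_j=0$ otherwise. Up to sign, the weight of $g_j$ is $(n_j,j,-1)$. Finiteness forces $s\le3$, which we now assume.

The number of orbits is finite if the points $(n_j,j)$ are affinely independent. It is also finite for the type $(3)$, and for the type $(3,1)$ when the four points are not collinear, since then the acting group is the group $\widehat S$ from the proof of Lemma~\ref{orbits}. It is infinite if $\eta$ kills three monomials $g_j$ whose points are collinear.

\smallskip
\emph{The space $H_1$.} The stabilizer of $t=1$ in the torus acts by scalars and by the grading $\deg x=1$, $\deg y=d+1$. The operator $\eta$ has degree $-d$. Finiteness forces $\dim H_1\le3$.

If $\dim H_1=3$, the number of orbits is finite exactly when $\eta\ne0$ on $H_1$ and the three degrees are distinct. This is clear for $\eta=0$ and for the type $(3)$. For the type $(2,1)$, take a homogeneous basis $v,\eta v,v'$. The orbits are represented by the torus orbits in $\langle v,v'\rangle$ and $\langle\eta v,v'\rangle$, and the claim follows.

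The kernel of $\pa_y$ on $Q$ has the basis $x^iy^j$ with $n_j\le i<n_{j-1}$, where $n_{-1}=\infty$. We have
$$\xi_1(x^iy^j)=ix^{i-1}y^j+jx^{i+d}y^{j-1}.$$
So in a homogeneous element of $\widehat H_1$ the term of highest degree in $y$ is a multiple of some $g_j$. The lower terms are found one at a time. The summand $x^{i+d}y^{j-1}$ either vanishes in $Q$, or must be cancelled using $x^{i+d+1}y^{j-1}$, which then has to lie in $\ker\pa_y$. Thus $\widehat H_1$ has a basis of elements $F_j=g_j+\cdots$ of degrees $n_j+(d+1)j$, $0\le j\le s$, with two exceptions:
\begin{itemize}
\item $F_2$ is missing if and only if $n_0=n_2+d+1$;
\item $F_3$ is missing if and only if $n_2\le d$ and either $n_1=d+1$ or $n_0\le2d+2$.
\end{itemize}
Note that $\eta F_0=0$.

\smallskip
\emph{The case $s=2$.} For $(d;d+1,1)$ we have $y_1\notin W$, so $H_1$ is a line and contains $2$ orbits. The space $H_0$ contains $5$ orbits if $d=1$ and $6$ if $d\ge2$. This gives $7$ and $8$.

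Otherwise $n_0\ge d+2$, and $H_1$ has the basis $F_0,F_1,F_2=y_1^2$ of degrees $n_0$, $n_1+d+1$, $2d+2$. Here
$$\eta F_1=x^{n_1+1},\qquad \eta F_2=2xy-\tfrac{2}{d+1}x^{d+2}.$$
So $\eta\ne0$ only in the following cases.
\begin{itemize}
\item $(d;m,1)$. The degrees are distinct if and only if $m\ne d+2,2d+2$. Then both $H_0$ and $H_1$ have type $(2,1)$, and $a(G)=6+6$.
\item $(1;m+1,m)$ with $m\ge2$. The degrees are distinct if and only if $m\ge4$. Again both types are $(2,1)$, and $a(G)=6+6$.
\item $(d;d+2,2)$ with $d\ge2$. The degrees are distinct and $H_1$ has type $(2,1)$. On $H_0$ we have $\eta=0$, and the three points are collinear only for $d=2$. So $a(G)=\infty$ for $d=2$ and $a(G)=8+6$ for $d\ge3$.
\end{itemize}

\emph{The case $s=3$.} Here $H_1=\widehat H_1$, so $F_2$ or $F_3$ must be missing. Both are missing only for $(1;3,2,1)$. Then $H_0$ has type $(4)$ and $a(G)=\infty$. The remaining possibilities are the following.
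\begin{itemize}
\item $(1;m+2,m+1,m)$ with $m\ge2$. The basis $F_0,F_1,F_3=y^3$ has degrees $m+2,m+3,6$, which are distinct if and only if $m\ne3,4$. We have $\eta F_1=F_0$ and $\eta F_3=0$. The type of $H_0$ is $(3,1)$, so $a(G)=10+6$ for these $m$.
\item $(d;2d+1,d+1,1)$ or $(d;2d+2,d+2,2)$ with $d\ge2$. The monomials $g_0,g_1,g_2$ are killed by $\eta$ and their points are collinear. So $a(G)=\infty$.
\item $(d;2d+2,d+2,1)$. The degrees of $F_1$ and $F_2$ coincide, so $a(G)=\infty$.
\item $(d;m,d+1,1)$ with $m\ge2d+2$. The degrees of $F_0,F_1,F_2$ are $m,2d+2,2d+3$. Hence $\eta F_1=0$, and $\eta F_2\ne0$ requires $d=1$. For $d=1$ the element $\eta F_2=2g_1+\cdots$ is non-zero, and the degrees are distinct if and only if $m\ge6$. The type of $H_0$ is $(3,1)$, so $a(G)=10+6$ for these $m$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{nonsolv}
If $G$ is not solvable and $a(G)<\infty$, then $a(G)\le8$.
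\end{proposition}

\begin{proof}
The block sizes in Lemma~\ref{blocks} are $(3)$, $(1,2)$ or $(2,1)$.

For $(3)$, the group $[L,L]$ is $\SO_3$ or $\SL_3$. In the first case $a(G)=1$ by Lemma~\ref{orth}. For $(1,2)$, the Lie algebra of the unipotent radical is an $\SL_2$-stable subalgebra of $\K\pa_x\oplus\K[x]\pa_y\oplus\K[x]\pa_z$. So it is spanned by $\pa_x$ and the fields $x^k\pa_y,x^k\pa_z$ with $k\le d$, for some $d$. In this case, and in the case of $\SL_3$, the diagonal torus normalizes $G$. Let $\widehat G$ be their product. Then $a(G)=a(\widehat G)$ by $(*)$. Every additive subgroup is conjugate into a Borel subgroup of $\widehat G$, which has symbol $(d;d+1,1)$, with $d=1$ for $\SL_3$. So $a(G)\le8$ by Proposition~\ref{big}.

For $(2,1)$, the group $G'$ has the two classes of $A_0$ and $A_1$, and $W$ consists of all polynomials of degree at most some $e$. The space $H_0$ is zero if $e=0$, and otherwise consists of the binary forms of degree $e+1$. If $A_0$ lifts, the acting group comes from a subgroup of $\GL_2\times\K^*$ containing $\SL_2$. It is reductive, so the action can be taken linear. Finiteness forces $e\le2$, and by $(*)$ there are at most $4$ orbits. Next, $\xi_1W+\pa_yW$ is spanned by all monomials of $W$ except $y^e$. So $\dim H_1\le2$ by Lemma~\ref{Ht}, and there are at most $4$ classes over $A_1$ by Lemma~\ref{orbits}.
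\end{proof}

\section{Main results}\label{results}

\begin{theorem}\label{main}
For every complete threefold $X$,
$$a(X)\in\{0,1,2,3,4,5,6,7,8,12,14,16,\infty\}.$$
We have $8<a(X)<\infty$ if and only if $X$ admits an additive action and $\Gamma(X)^0$ is one of the groups in the table of Proposition~\ref{big}. In this case $X$ is toric and $a(X)$ is given by that table. Each of the listed values is attained by a smooth projective toric threefold.
\end{theorem}

\begin{proof}
Let $0<a(X)<\infty$ and $G=\Gamma(X)^0$. Then $a(X)\le a(G)<\infty$. By Propositions~\ref{small}--\ref{nonsolv}, either $a(G)\le8$ or $G$ is in the table.

Suppose that $G$ contains the diagonal torus. Then $\Gamma(X)$ is generated by $G$ and the normalizer of this torus, that is, by $G$ and some permutations of $x,y,z$. For a group in the table, $\Lie G$ is solvable and contains $x\pa_y$ and $y\pa_z$. No non-trivial permutation preserves such an algebra. Hence $\Gamma(X)=G$ and $a(X)=a(G)$.

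It remains to realize the values. Take a set of weight vectors $(\alpha,\beta,\gamma)$ from the table below. Consider the rays spanned by the standard basis vectors and by the vectors $-(\alpha,\beta,\gamma)$. The face fan of the convex hull of the unit vectors on these rays defines a normal projective toric threefold $X$. By the description of $\Aut^0(X)$ through Demazure roots~\cite{De,Cox}, the algebra $\Lie\Gamma(X)$ is spanned by the monomial vector fields in $x,y,z$ that increase none of the given weighted degrees.
$$
\begin{array}{c|l|l}
a(X)&\text{weights of }(x,y,z)&\text{count}\\ \hline
1&(1,0,0),(0,1,0),(0,0,1)&X=(\PP^1)^3\\
2&(1,0,0),(0,1,1)&X=\PP^1\times\PP^2\\
3&(1,0,1),(0,1,1)&d=0,\ H=\langle x^2,y^2\rangle,\ x\leftrightarrow y\\
4&(1,0,1),(0,1,2)&d=0,\ H=\langle x^2,y^3\rangle\\
5&(1,1,1),(0,0,1)&\text{blocks }(2,1),\ e=1\\
6&(1,0,2),(0,1,2),(1,1,3)&d=0,\ H=\langle x^3,x^2y^2,y^3\rangle,\ x\leftrightarrow y\\
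7&(1,1,1),(0,1,1),(0,0,1)&(1;2,1)\\
8&(1,2,2),(0,0,1)&(2;3,1)\\
12&(1,1,4),(1,4,4)&(1;5,1)\\
14&(1,3,4)&(3;5,2)\\
16&(1,1,3),(0,1,2)&(1;4,3,2)\\
\infty&(1,1,3)&\text{blocks }(2,1),\ e=3
\end{array}
$$
In the rows $3$ and $6$, the transposition $x\leftrightarrow y$ lies in $\Gamma(X)$. It reduces $4$ and $8$ torus orbits to $3$ and $6$ classes. In the row $5$, there are three orbits of binary quadratic forms in $H_0$ and two orbits in the line $H_1$.

Now pass to a functorial resolution of $X$, see~\cite{Ko}. It is projective and toric, and all automorphisms of $X$ lift to it. By Blanchard's lemma~\cite[Section~7.2]{Br}, its connected automorphism group descends to $X$. In each row, all coordinate permutations normalizing $\Gamma(X)^0$ already lie in $\Gamma(X)$. So the resolution has the same group $\Gamma$, and the same number of additive actions.

Finally, the product of $\PP^1$ and the del Pezzo surface of degree six has no additive action, since its unipotent automorphism groups have dimension at most one.
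\end{proof}

\begin{theorem}\label{toric}
For every $n$ there is a number $C(n)$ such that every complete toric variety $X$ of dimension $n$ satisfies $a(X)\le C(n)$ or $a(X)=\infty$.
\end{theorem}

\begin{proof}
The torus can be conjugated into a Borel subgroup containing a given additive action, and then it preserves the open orbit. So it suffices to bound $a(G)$, when it is finite, for connected groups $G$ of rank $n$ acting effectively on $\A^n$. We use induction on $n$.

In Lemma~\ref{blocks}, the group $L$ is now the product of the general linear groups of the blocks. Let the last block $z$ have size $k$. The weight decomposition under the scalings of $z$ gives $G=G'\ltimes(\GL_k\ltimes W^k)$ with $W\subset\K[\A^{n-k}]$. All additive subgroups of $G'$ lift, so $a(G')$ is finite and bounded by induction. Fix an additive subgroup $A'\subset G'$ with adapted coordinates $x$ and normalizer $S'$. We have to bound the number of classes over $A'$.

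An additive subgroup over $A'$ has an orbit map $(x,u)\mapsto(x,\Theta(x,u))$, where $u\in\K^k$. There is a linear map $\lambda\colon\K^n\to\mathfrak{gl}_k$ with nilpotent values such that
\begin{equation}\label{theta}
\pa_v\Theta-\lambda(v)\Theta\in W^k\quad\text{for all }v\in\K^n,\qquad\det\pa_u\Theta(0)\ne0 .
\end{equation}
Conversely, given such a pair $(\lambda,\Theta)$, the map $(x,\Theta)$ is dominant and carries the fields $\pa_v$ to nilpotent elements of $\Lie G$. These commute and are independent at a point, so they generate an additive subgroup.

The matrices $\lambda(v)$ commute. So the components of $\Theta$ define elements of the space $\Sigma\subset\K[x,u]/W$ killed by all derivatives of order $k$. Let
$$Z\subset E=\Hom(\K^n,\mathfrak{gl}_k)\oplus\Sigma^k$$
be the resulting set of pairs. Let $P$ be the product of $\GL_k$ and the group of affine transformations of $(x,u)$ lying over $S'$. It acts linearly on $E$, and the classes over $A'$ are the $P$-orbits in $Z$.

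We first bound $\dim E$. Define $H(A')$ as in Section~\ref{lifting}. The classes with $\lambda=0$ are represented by $\Theta=u+F(x)$, and they are the orbits of $(S'/A')\times\GL_k$ in $H(A')^k$. Their number is finite, so $\dim H(A')\le n^2$. Hence the translation invariants in $\K[x,u]/W$ have dimension at most $n^2+n$. If an element is killed by all derivatives of order $j+1$, its derivatives of order $j$ are invariant. Summing over $j<k$, we get $\dim\Sigma\le(n^2+n)4^n$. Thus $\dim E\le M:=n^3+n(n^2+n)4^n$.

The set $Z$ is open in a closed subset of $E$ given by equations of degree at most $\max(2,k)$. The locus in $Z$ where the $P^0$-orbits have dimension at most $j$ is cut out by minors of degree $j+1$. By B\'ezout's inequality it has at most $(M+1)^M$ irreducible components. Since there are finitely many orbits, each orbit of dimension $j$ is dense in one of these components. So there are at most $(M+1)^{M+1}$ orbits.
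\end{proof}

\begin{theorem}\label{all}
For every $n\ge12$ and every $\nu\ge1$ there is a projective variety $X$ of dimension $n$ with $a(X)=\nu$.
\end{theorem}

\begin{proof}
We construct a group whose additive subgroups correspond to the linear factors of a binary form, and then realize it as $\Gamma(X)$.

Fix $N\ge\max(\nu,4)$. Let $x=(x_1,x_2)$, $y=(y_1,y_2)$, $p_i=\pa/\pa x_i$ and $q_i=\pa/\pa y_i$. Let $W_1\subset\K[x]$ consist of the polynomials of degree at most $N-2$. Let $W_2\subset\K[y]$ be the common kernel of
$$q_1^{N+1},\quad q_2^{N+1},\quad q_1^Nq_2^{N-1},\quad q_1^{N-1}q_2^N .$$
It is spanned by the monomials $y_1^iy_2^j$ with $i,j\le N$ and $i+j\le2N-2$. Let $W_3\subset\K[x]\otimes W_2$ be the common kernel of
$$p_1^N,\quad p_2^N,\quad\Delta=\sum_{i+j=N-1}(p_1q_1)^i(p_2q_2)^j,\quad\Delta_1=p_2^{N-1}q_1^N,\quad\Delta_2=p_1^{N-1}q_2^N .$$
These spaces are finite-dimensional and stable under translations, and $W_1W_2\subset W_3$. Let $\widehat W_3$ consist of the polynomials whose first derivatives lie in $W_3$. The nine displayed operators embed $\widehat W_3/W_3$ into $\K^9$.

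Put $\Xi=y_1^Ny_2^N$. To a form $\alpha=\sum\alpha_{ij}q_1^iq_2^j$ of degree $N-1$ attach the polynomial $\Phi_\alpha=\sum\alpha_{ij}x_1^ix_2^j/(i!j!)\in W_3$. For $\psi\in\K[y]$ we have
\begin{equation}\label{delta}
\Delta(\Phi_\alpha\psi)=\alpha\psi,\qquad\Delta_1(\Phi_\alpha\psi)=\alpha_{0,N-1}q_1^N\psi,\qquad\Delta_2(\Phi_\alpha\psi)=\alpha_{N-1,0}q_2^N\psi .
\end{equation}
Choose a form $P(q_1,q_2)$ of degree $N$, divisible by neither $q_1$ nor $q_2$, with exactly $\nu$ pairwise non-proportional linear factors. Write $P=\alpha^\circ\beta^\circ$ with $\beta^\circ$ linear, and put $\omega=\Phi_{\alpha^\circ}\,\dd(\beta^\circ\Xi)$. The coefficients of $\dd\omega$ lie in $W_1W_2$. For $a\in\K^4$, let $I_a(x,y)$ be the integral of $\omega$ along the segment from $(x,y)$ to $(x,y)+a$. Consider the transformations
\begin{equation}\label{group}
(x,y)\mapsto(x,y)+a,\qquad z\mapsto\lambda z+f,\qquad w\mapsto w+gz+h+I_a
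\end{equation}
of $\A^6$, where $\lambda\in\K^*$, $f\in W_2$, $g\in W_1$ and $h\in\widehat W_3$. By Stokes' formula, $I_a+I_{a'}(\,\cdot+a)-I_{a+a'}\in W_3$. It follows that these transformations form a group $G_1$, and that $h\bmod W_3$ is a homomorphism. Let $G_0$ be its kernel. The Lie algebra of the unipotent radical of $G_0$ consists of the fields
$$\pa_v+f\pa_z+(gz+h+\omega(v))\pa_w,\qquad v\in\K^4,\ f\in W_2,\ g\in W_1,\ h\in W_3 .$$

\begin{lemma}\label{factors}
The additive subgroups of $G_0$ form exactly $\nu$ classes under conjugation by $G_1$.
\end{lemma}

\begin{proof}
As in Proposition~\ref{lift}, an additive subgroup has adapted coordinates $x$, $y$, $z-\Psi(x,y)$, $w-F(x,y,z)$. The derivatives of $\Psi$ lie in $W_2$. Conjugating by $\exp(W_2\pa_z)$ and dropping linear terms, we may assume that
$$\Psi=\beta\Xi+c_1y_1^{N+1}+c_2y_2^{N+1},$$
where $\beta$ is a linear form in $q_1,q_2$. The Lie algebra of the subgroup is spanned by $\pa_w$, $\pa_z+F_z\pa_w$, and the fields $\pa_v+\Psi_v\pa_z+(F_v+\Psi_vF_z)\pa_w$. These lie in $\Lie G_0$ if and only if
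$$F=\tfrac{\kappa}{2}(z-\Psi)^2+\Phi z+\Theta,\qquad\kappa\in\K,\quad\Phi,\Theta\in\K[x,y],$$
where the derivatives of $\Phi$ lie in $W_1$, $\Phi-\kappa\Psi\in W_3$, and the form
$$\vartheta=\Phi\,\dd\Psi+\dd\Theta-\omega$$
has coefficients in $W_3$. Conjugating by $\exp(W_1z\pa_w)$, we may assume that $\Phi=\Phi_\alpha+\ell(y)$ with a linear form $\ell$.

The $\dd x_i$-coefficients of $\vartheta$ show that $\Theta\in\K[y]+\K[x]\otimes W_2$. Hence $\Delta\Theta$ has degree at most $N-1$ in $y$, and $\Delta_i\Theta$ does not involve $y_i$. Applying $\Delta$ to $\vartheta$, we find that $\alpha\Psi+\Delta\Theta-P\Xi$ is constant. Its part of degree $N$ in $y$ is $(\alpha\beta-P)\Xi$. No non-zero form of degree $N$ kills $\Xi$, so
$$\alpha\beta=P .$$
In particular $\beta$, $\alpha_{0,N-1}$ and $\alpha_{N-1,0}$ are non-zero.

Apply $\Delta_1$ to $\vartheta$. The $\dd y_1$-coefficient of the result is $(N+1)!\,\alpha_{0,N-1}c_1$, so $c_1=0$. In the same way $c_2=0$.

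Now restrict $\vartheta$ to the plane $x=0$. Its coefficients have degree at most $2N-2$, while its differential $\dd\ell\wedge\dd\Psi$ has a homogeneous coefficient of degree $2N-2$. So $\dd\ell\wedge\dd\Psi=0$. The polynomial $\Psi=\beta\Xi$ is divisible by $y_1y_2$, so it is not a power of a linear form, and $\ell=0$. Finally $\Phi\in W_3$ and $\Psi\notin W_3$, so $\kappa=0$.

Conversely, let $\alpha\beta=P$. By~\eqref{delta}, the operators $\Delta,\Delta_1,\Delta_2$ kill the coefficients of $\Phi_\alpha\dd(\beta\Xi)-\omega$. For $\Delta_1$ and $\Delta_2$ one compares the coefficients of $q_2^N$ and $q_1^N$ in $\alpha\beta=\alpha^\circ\beta^\circ$. So this form has coefficients in $W_3$, and the remaining condition is $\Theta\in\widehat W_3$. Conjugation by $G_1$ makes $\Theta=0$.

The scalings of $z$ replace $(\alpha,\beta)$ by $(\lambda^{-1}\alpha,\lambda\beta)$. On the other hand, $G_1$ acts by scalars on the class of $\Psi$ modulo $W_2$ and linear functions. Hence the linear factor $\beta$ of $P$, up to a scalar, is a complete invariant.
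\end{proof}

Next we exclude the additive subgroups of $G_1$ that are not in $G_0$. Add coordinates $t_1,\dots,t_{n-11}$ and $s=(s_1,\dots,s_5)$, and put $u=(x_1,x_2,y_1,y_2,t_1)$. Since $\dim\widehat W_3/W_3\le9$, there is a linear map $\chi$ from $\widehat W_3$ to the skew-symmetric $5\times5$ matrices with kernel $W_3$. Let $G$ be the group of transformations of $\A^n$ given by~\eqref{group} together with
$$t\mapsto t+b,\qquad s\mapsto s+\chi(h)u+b',$$
where $b$ and $b'$ are arbitrary.

The group $G$ acts on $(x,y,t,s)$ by affine maps whose linear parts preserve the non-degenerate form $u\cdot s+\sum_{i\ge2}t_i^2$. By Lemma~\ref{orth}, an additive subgroup acts on these coordinates by translations. So $\chi(h)=0$ on it. By dimension, it is the product of an additive subgroup of $G_0$ and the translations of $(t,s)$. All such products lie in $G$, and Lemma~\ref{factors} gives $a(G)=\nu$.

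\begin{lemma}\label{pinch}
There is a projective variety $X\supset\A^n$ with $\Gamma(X)=G$.
\end{lemma}

\begin{proof}
Give weight $1$ to $x,y,t,s_3,s_4,s_5$ and weight $2N$ to $z$. Give $w$ a weight so large that~\eqref{group} preserves the weighted degree. Give $s_1,s_2$ a sufficiently large and divisible weight $D$. Let $Y\supset\A^n$ be the weighted projective space with these weights and one more weight $1$. The group $G$ acts on $Y$.

Let $V$ be the space of polynomials of weighted degree at most $D$. Then $V=V'\oplus\langle s_1,s_2\rangle$, where $V'$ does not involve $s_1,s_2$. The space $V$ embeds $Y$ into $\PP(V^*)$ as a cone over a non-degenerate variety. Its vertex is the line $\Lambda=\{V'=0\}$, which $G$ fixes pointwise. The cotangent space of $Y$ at $o\in\Lambda$ is identified with the hyperplane $V_o\subset V$ of sections vanishing at $o$, by dividing by a linear form in $s_1,s_2$ that is non-zero at $o$. This identification is $G$-equivariant.

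Choose distinct points $o_1,\dots,o_k\in\Lambda$ whose set is preserved by no non-trivial automorphism of $\Lambda$, and elements $f_i\in V_{o_i}$ that span $V$. Let $M\subset\bigoplus V_{o_i}$ be the span of the tuples $(g^*f_1,\dots,g^*f_k)$, $g\in G$. The functions that are regular at all $o_i$, take the same value at them, and have their tuple of differentials in $M$ form a ring. Let $X$ be obtained from $Y$ by gluing the points $o_i$ to one point with this local ring. This is a pinching of a finite subscheme, so $X$ exists by~\cite[Th\'eor\`eme~5.4]{Fe}, and $Y\to X$ is its normalization. An ample line bundle on $Y$ is trivial on the finite subscheme, so it descends, and $X$ is projective. Since $M$ is $G$-stable, $G\subset\Gamma(X)$.

Let $\gamma\in\Gamma(X)$. It lifts to $Y$ and preserves the order of the pole along $Y\setminus\A^n$, which is the weighted degree. So it preserves $V$ and the algebra generated by the polynomials of weighted degree less than $D$. Hence it preserves $V'$ and $\Lambda$. It also preserves the set $\{o_i\}$. So it fixes $\Lambda$ pointwise and acts on $V/V'$ by a scalar. As $\gamma$ preserves $M$, we get $(\gamma^*f_1,\dots,\gamma^*f_k)\in M$. Thus
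$$\gamma^*=\sum r_jg_j^*\quad\text{on }V,\qquad r_j\in\K,\ g_j\in G .$$
Applying this to $1$, $x$ and $y$, we see that $\sum r_j=1$ and that $\gamma$ translates $(x,y)$ by some vector $a$. Let $a_j$ be the corresponding vectors for $g_j$. Applying the identity to polynomials $\varphi(x,y)$ of degree at most $D$, we get $\sum r_j\varphi(a_j)=\varphi(a)$. Since $D$ is large, $\sum r_jI_{a_j}=I_a$. All other parameters enter the definition of $G$ linearly, so $\gamma\in G$.
\end{proof}

Lemmas~\ref{reduction} and~\ref{pinch} give $a(X)=a(G)=\nu$.
\end{proof}

\section{Examples and problems}\label{examples}

\begin{example}
The weighted projective space $\PP(1,1,3,4)$ has exactly $14$ additive actions. Let $x,y,z$ be the affine coordinates of weights $1,3,4$. Eight of the actions are the translations in the coordinates
$$x,\qquad y,\qquad z-\varepsilon_0x^5-\varepsilon_1x^2y-\varepsilon_2y^2,\qquad\varepsilon_i\in\{0,1\}.$$
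The other six are the translations in the coordinates
$$x,\qquad y-\tfrac14x^4,\qquad z-F-\varepsilon\bigl(x^2y-\tfrac16x^6\bigr),$$
where $\varepsilon\in\{0,1\}$ and $F$ is one of $0$, $x^5$, $(y-\frac14x^4)^2$.
\end{example}

\begin{example}
For $\PP(1,1,1,2)$, the space $H_0$ consists of binary cubics and contains four orbits, while $H_1$ has type $(2)$ and contains three. So there are seven additive actions. For $\PP(1,1,1,e)$ with $e\ge3$, binary forms of degree $e+1$ have moduli, and the number is infinite.
\end{example}

We now know all values of $a(X)$ for complete varieties of dimension $n\le3$ and of dimension $n\ge12$. Two questions remain open.

\begin{problem}
Find the least $n$ for which the finite values of $a(X)$ on complete varieties of dimension $n$ are unbounded. By Theorems~\ref{main} and~\ref{all}, it lies between $4$ and $12$.
\end{problem}

\begin{problem}
Does Theorem~\ref{toric} hold for all normal complete varieties?
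\end{problem}

\end{document}
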